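\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the Green function bounds for the Orr-Sommerfeld equation away from critical layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Grenier and Nguyen used high order approximate solutions to bound the Green function of the Orr-Sommerfeld equation away from critical layers. We give a short proof that treats all wave numbers at once: a change of unknown reduces the equation exactly to the Rayleigh equation and two scalar first order equations. The proof gives the decay rates that they conjectured. It also supplies a wall term which is missing from their bounds on second and higher derivatives.
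\end{abstract}


\section{Introduction}

We consider the Navier-Stokes equations in a half plane, with small viscosity $\nu$ and the no-slip condition, linearized at a shear flow $(U(z),0)$. The profile $U$ is real and smooth, and for some $U_+\in\RR$ and $\eta_0>0$,
\begin{equation}\label{profile}
|\partial_z^k(U(z)-U_+)|\le C_k e^{-\eta_0 z},\qquad z\ge0,\quad k\ge0 .
\end{equation}
After a Fourier transform along the wall, with wave number $\alpha\in\RR\setminus\{0\}$, and a Laplace transform in time, with variable $\lambda\in\CC$, the stream function solves the Orr-Sommerfeld problem \cite{DR}
\begin{gather}
\OS(\phi):=(\lambda+i\alpha U)\Delta_\alpha\phi-i\alpha U''\phi-\nu\Delta_\alpha^2\phi=f,
\qquad \Delta_\alpha=\partial_z^2-\alpha^2,\label{OS}\\
\phi(0)=\phi'(0)=0,\qquad \phi(+\infty)=0.\label{BC}
\end{gather}
The Green function $G(x,\cdot)$ is the solution with $f=\delta_x$. It involves a slow and a fast rate,
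$$
\mu_s=|\alpha|,\qquad \mu_f(z)=\nu^{-1/2}\sqrt{\lambda+\nu\alpha^2+i\alpha U(z)},\qquad \Re\mu_f\ge0 .
$$
The distance to critical layers is measured by
$$
d=d(\alpha,\lambda)=\inf_{z\ge0}|\lambda+i\alpha U(z)|\ \ge\ |\Re\lambda| .
$$
For $d>0$ the Rayleigh equation, which is \eqref{OS} with $\nu=0$ and $f=0$, has a unique solution $\phi_{\alpha,-}$ such that $e^{|\alpha|z}(\phi_{\alpha,-},\phi_{\alpha,-}')\to(1,-|\alpha|)$ at infinity. The Evans function is $E=E(\alpha,\lambda)=\phi_{\alpha,-}(0)$.

Grenier and Nguyen \cite[Theorem 1.1]{GN} gave pointwise bounds on $G$ in the range
\begin{equation}\label{range}
0<\nu\le1,\quad |\alpha|\le\nu^{-\zeta},\quad d\ge\epsilon_0,\quad |E|>\sigma_0,\quad \inf_{z\ge0}\Re\mu_f(z)\ge\mu_s ,
\end{equation}
where $\zeta<1/2$ and $\epsilon_0,\sigma_0>0$ are fixed. They impose the last condition in the paragraph before their theorem. It holds whenever $\Re\lambda\ge0$. Their proof, inspired by \cite{ZH}, builds approximate fast modes by a WKB expansion of arbitrary order, and approximate slow modes in three ranges of $\alpha$. It solves the jump and boundary conditions separately for bounded and for large $\alpha$, and then corrects the resulting approximate Green function by a series. Later constructions, for the adjoint equation \cite{QR} and for long waves \cite{BG,GNlong}, also start from approximate modes.

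The aim of this paper is a shorter proof. To state the result, we set
$$
\rho(z)=\int_0^z\Re\mu_f(y)\,dy,\qquad a_0=1,\qquad a_n=\mu_s(1+\mu_s)^{n-1}\quad(n\ge1),
$$
and we define the wall terms
$$
W_{k,\ell}(x,z)=a_k\,|\mu_f(0)|^{\ell-1}e^{-\mu_sx-\rho(z)}\quad(\ell\ge2),\qquad W_{k,0}=W_{k,1}=0 .
$$

\begin{theorem}\label{main}
Let $U$ satisfy \eqref{profile}, and let $\zeta<1/2$ and $\epsilon_0,\sigma_0>0$. There is $h_0>0$ with the following property. Assume \eqref{range} and
\begin{equation}\label{small}
h:=(1+|\alpha|)\sqrt{\nu/d}\le h_0 ,
\end{equation}
which follows from \eqref{range} once $\nu\le\nu_0(U,\zeta,\epsilon_0,\sigma_0)$. Then $G$ exists and is unique, and for all $x,z\ge0$,
\begin{equation}\label{est0}
|G(x,z)|\le\frac{C}{\mu_s d}\,e^{-\mu_s|x-z|}+\frac{C}{|\mu_f(x)|\,d}\,e^{-|\rho(x)-\rho(z)|}.
\end{equation}
In particular, \eqref{est0} holds with $|\Re\lambda|$ in place of $d$. For all $k,\ell\ge0$ and every $y$ in the closed interval between $x$ and $z$,
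\begin{equation}\label{estkl}
\begin{aligned}
|\partial_x^k\partial_z^\ell G(x,z)|\le\frac{C_{k,\ell}}{d}\Big(&\frac{a_ka_\ell}{\mu_s}\,e^{-\mu_s|x-z|}
+\frac{|\mu_f(y)|^{k+\ell}}{|\mu_f(x)|}\,e^{-|\rho(x)-\rho(z)|}\\
&+W_{k,\ell}(x,z)+W_{\ell,k}(z,x)\Big),
\end{aligned}
\end{equation}
where derivatives at $x=z$ are one-sided, and
\begin{equation}\label{estD}
|\Delta_\alpha G(x,z)|\le\frac Cd\Big(e^{-\mu_s|x-z|}+\frac{|\mu_f(y)|^2}{|\mu_f(x)|}\,e^{-|\rho(x)-\rho(z)|}+W_{0,2}(x,z)\Big).
\end{equation}
The constants do not depend on $\nu,\alpha,\lambda,x,y,z$.
\end{theorem}

We compare this with the statement in the arXiv version of \cite{GN}. There every exponent carries a factor $\theta_0<1$, and the value $\theta_0=1$ obtained here is conjectured. The point $y$ is left unspecified there, and equals $z$ in the restatement \cite{GNres}. Thus \eqref{est0}, and \eqref{estkl} for $k,\ell\le1$, imply the corresponding bounds of \cite{GN}. In three respects the printed statement is false, as we show in Section \ref{sec-ex}, and Theorem \ref{main} corrects it.

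\begin{itemize}
\item It allows all $0<\nu\le1$, although its proof takes $\nu$ small. A restriction such as \eqref{small} is needed to avoid viscous eigenvalues.
\item It has no wall terms. Without them \eqref{estD} fails, and so does \eqref{estkl} whenever $\max(k,\ell)\ge2$.
\item It has $\mu_s^{k+\ell}$ in place of $a_ka_\ell$. The two are equal if $k,\ell\le1$, and comparable if $|\alpha|\ge1$, which covers the periodic setting of \cite{GN}. As $\alpha\to0$, the factor $\mu_s^{k+\ell}$ is too small for $\partial_z^3G$. We do not claim that $a_ka_\ell$ is optimal in that limit.
\end{itemize}

To prove Theorem \ref{main} we write \eqref{OS} as a first order system and conjugate it exactly to a diagonal one. The Green function is then a sum of eight explicit products, and the bounds are read off term by term. The ideas come from classical asymptotic integration \cite{Eastham}: the substitution $\Id+Q$ is that of Harris and Lutz \cite{HL}, and the integral equation that follows it is Levinson's \cite{Levinson}. Exact conjugation of resolvent equations near a boundary layer was used by M\'etivier and Zumbrun \cite{MZ}. The splitting of $G$ into interior and boundary parts, and the role of $E$, are as in \cite{GN}. Lemmas \ref{lem-coef} and \ref{lem-scalar} make these tools uniform in $(\nu,\alpha,\lambda)$, derivatives included. The proof uses no result from these works.


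\section{Exact solutions of Orr-Sommerfeld}

In this section we diagonalize the homogeneous equation. We may assume $\zeta\ge0$. We may also assume $\alpha>0$, since $(\alpha,U)\mapsto(-\alpha,-U)$ leaves $\OS$ unchanged. We write
$$
\beta=1+\alpha,\quad \mu=\mu_f,\quad p=\lambda+i\alpha U,\quad r=\frac{p'}p,\quad q=\frac{p''}p,\quad t=\frac\alpha\mu .
$$
Since $\beta\le2\nu^{-\zeta}$ and $\zeta<1/2$, there is an integer $\kappa=\kappa(\zeta)\ge1$ such that
\begin{equation}\label{kappa}
h\le2\nu^{1/2-\zeta}d^{-1/2},\qquad \beta h^\kappa\lesssim1 .
\end{equation}
We fix $N\ge2\kappa+1$ and prove the theorem for $k,\ell\le N$ and for $h$ below a threshold $h_N$. Constants may depend on $U,\zeta,\epsilon_0,\sigma_0$ and on the number of derivatives. The dependence of the threshold on $N$ is removed at the end of Section \ref{sec-bounds}.


\subsection{The coefficients}

For a scalar or matrix function $g$ and a positive function $w$, we write
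$$
g=\cO_n(w)\qquad\text{if}\qquad |\partial_z^jg(z)|\lesssim\beta^jw(z)\quad\text{for } z\ge0,\ 0\le j\le n ,
$$
and $g=\cO(w)$ if this holds for every $n$. Such bounds multiply. If $g=\cO_n(w)$ and $|g^{-1}|\lesssim1/w$, then $g^{-1}=\cO_n(1/w)$.

We have $\mu^2=\alpha^2+p/\nu$ and $|p|/\nu\ge\beta^2/h^2$. For small $h$ this gives
$$
|\mu|^2\asymp|p|/\nu,\qquad |\mu|\gtrsim\beta/h,\qquad |t|\le\beta/|\mu|\le1/2 .
$$
Moreover,
\begin{equation}\label{deriv}
r'=q-r^2,\qquad \frac{\mu'}\mu=-\frac{t'}t=\frac r2(1-t^2).
\end{equation}
From \eqref{profile}, \eqref{deriv} and $|p|\ge d\ge\epsilon_0$ we get
$$
1/p=\cO(1/d),\qquad r,\,q=\cO(\alpha e^{-\eta_0z}),\qquad \mu^{\pm1}=\cO(|\mu|^{\pm1}).
$$
We shall use the two quantities
$$
H=\frac{|r|^2}{\alpha}+e^{-\eta_0z},\qquad I(x,z)=\Big|\int_x^z(\Re\mu-\alpha)\Big| .
$$
Since $\Re\mu\ge\alpha$, we have $|\rho(x)-\rho(z)|=\alpha|x-z|+I(x,z)$.

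\begin{lem}\label{lem-coef}
{\rm(i)} We have $H\lesssim\beta$, $\int_0^\infty H\lesssim1$, and $r^2,\,r'=\cO(\alpha H)$.

{\rm(ii)} Let $m$ and $M$ be the minimum and the maximum of $|\mu|$ between $x$ and $z$. Then $M\le2m+C\alpha I(x,z)$. In particular, $M/m\lesssim1+I(x,z)$.
\end{lem}

\begin{proof}
(i) The first bound is clear. Let $\tau=\Im p$. Then $|p'|=|\tau'|$ and $|p|^2\gtrsim1+\tau^2$, so an integration by parts gives
$$
\int_0^\infty|r|^2\lesssim\int_0^\infty\tau'\,(\arctan\tau)'\le\frac\pi2\Big(|\tau'(0)|+\int_0^\infty|\tau''|\Big)\lesssim\alpha .
$$
The bound on $r^2$ follows by induction from $(r^2)'=2r(q-r^2)$, because $r=\cO(\beta)$ and $q=\cO(\alpha H)$. The bound on $r'=q-r^2$ follows.

(ii) The function $\Re(\mu^2)$ is constant, so $|\Re(\mu^2)|\le m^2$. Wherever $|\mu|\ge2m$ we therefore have $2(\Re\mu)^2=|\mu|^2+\Re(\mu^2)\ge\frac34|\mu|^2$. At such points $\Re\mu-\alpha\ge|\mu|/10$, and hence $|\mu'|\lesssim\alpha|\mu|\lesssim\alpha(\Re\mu-\alpha)$. If $M>2m$, integrate this from a point where $|\mu|=M$ to the nearest point of the interval where $|\mu|=2m$.
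\end{proof}


\subsection{First order system}

Given $\phi$, let
$$
\chi_0=\frac\nu p\Delta_\alpha\phi,\qquad \chi_1=\frac\nu p\Delta_\alpha\phi',\qquad \psi_0=\phi-\chi_0,\qquad \psi_1=\phi'-\chi_1 .
$$
This is an invertible linear change of $(\phi,\phi',\phi'',\phi''')$. Equation \eqref{OS} reads $\nu(\mu^2-\partial_z^2)\Delta_\alpha\phi=p''\phi+f$, and $\phi''=\alpha^2\psi_0+\mu^2\chi_0$. Hence \eqref{OS} is equivalent to
\begin{align*}
\psi_0'&=\psi_1+r\chi_0,&\psi_1'&=\alpha^2\psi_0+r\chi_1+q\phi+f/p,\\
\chi_0'&=\chi_1-r\chi_0,&\chi_1'&=\mu^2\chi_0-r\chi_1-q\phi-f/p .
\end{align*}
Set $Y=\frac12(\chi_1-\mu\chi_0,\ \psi_1-\alpha\psi_0,\ \psi_1+\alpha\psi_0,\ \chi_1+\mu\chi_0)^\top$, so that
\begin{equation}\label{phiY}
\alpha\phi=(-t,-1,1,t)\,Y,\qquad \phi'=(1,1,1,1)\,Y .
\end{equation}
Using \eqref{deriv}, we obtain
\begin{equation}\label{system}
Y'=(\Lambda+B)Y+\frac f{2p}\,v,
\end{equation}
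where $\Lambda=\diag(-\mu,-\alpha,\alpha,\mu)$, $v=(-1,1,1,-1)^\top$ and
\begin{equation}\label{B}
B=\frac r4\begin{pmatrix}
-3-t^2&0&0&t^2-1\\
2+2t&0&0&2-2t\\
2-2t&0&0&2+2t\\
t^2-1&0&0&-3-t^2
\end{pmatrix}
+\frac q{2\alpha}\,v\,(-t,-1,1,t).
\end{equation}
We call the indices $2,3$ \emph{slow} and the indices $1,4$ \emph{fast}. We split $B=B_0+B_1$, where $B_0$ is the block diagonal part,
$$
B_0=\diag(B_{11},S,B_{44}),\qquad S=\frac q{2\alpha}\begin{pmatrix}-1&1\\-1&1\end{pmatrix}.
$$


\subsection{Fast and slow modes}

We first solve the system without the coupling $B_1$. Let
$$
\Gamma=\diag(\gamma_1,\dots,\gamma_4)=\diag(-\mu+B_{11},\,-\alpha,\,\alpha,\,\mu+B_{44}),\qquad e_j(z)=\exp\int_0^z\gamma_j .
$$
The entries $B_{11}$ and $B_{44}$ equal $\mu'/(2\mu)-p'/p\pm q/(2\mu)$, and are $\cO(\alpha)$. Since $\int_0^\infty|q/\mu|\lesssim1$ and $|p|\asymp\nu|\mu|^2$, the fast modes satisfy
\begin{equation}\label{fast}
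|e_1(z)|\asymp\Big|\frac{\mu(0)}{\mu(z)}\Big|^{3/2}e^{-\rho(z)},\qquad
|e_4(z)|\asymp\Big|\frac{\mu(0)}{\mu(z)}\Big|^{3/2}e^{\rho(z)} .
\end{equation}

The slow block is $u'=(\Lambda_s+S)u$, with $\Lambda_s=\diag(-\alpha,\alpha)$. This is the Rayleigh equation $\varphi''=(\alpha^2+q)\varphi$ written for $u=(\varphi'-\alpha\varphi,\varphi'+\alpha\varphi)^\top/(2\alpha)$. As $\int_0^\infty|S|\lesssim1$, Gronwall's inequality gives
$$
|u(z)|\lesssim e^{\alpha|z-y|}|u(y)|,\qquad y,z\ge0 .
$$
Let $u^-$ correspond to $\phi_{\alpha,-}$, and let $u^+$ be the solution with $u^+(0)=(1,1)^\top$. Taking $y\to\infty$ for $u^-$ and $y=0$ for $u^+$, we see that the matrix $T_s=(e^{\alpha z}u^-,\,e^{-\alpha z}u^+)$ is bounded. The slow block has trace zero, so $\det T_s=\det T_s(0)=-E$, and $T_s^{-1}$ is bounded too. Derivatives are controlled by $T_s'=(\Lambda_s+S)T_s-T_s\Lambda_s$. Thus $T=\diag(1,T_s,1)$ satisfies
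\begin{equation}\label{T}
T'=(\Lambda+B_0)T-T\Gamma,\qquad T,\ T^{-1}=\cO(1).
\end{equation}


\subsection{Conjugation}

We now show that the coupling changes $T$ only slightly. Let
$$
J=\diag(1,\alpha/\beta,\alpha/\beta,1).
$$
This constant matrix commutes with block diagonal matrices. It records a gain in the slow rows for small $\alpha$, and can be ignored if $\alpha\ge1$.

\begin{prop}\label{prop-conj}
For small $h$ there is an invertible matrix $P(z)$ such that $P'=(\Lambda+B)P-P\Gamma$ and
\begin{equation}\label{P}
P=T+J\,\cO_N(h),\qquad P^{-1}=T^{-1}+J\,\cO_N(h).
\end{equation}
\end{prop}

The proof rests on a scalar lemma.

\begin{lem}\label{lem-scalar}
Let $\gamma=\gamma_i-\gamma_j$. There is a linear map $\mathcal L_{ij}$ which sends each $g=\cO_N(H)$ to a solution $u=\cO_N(1)$ of $u'=\gamma u+g$.
\end{lem}

\begin{proof}
Let $z_0=0$ if $i\le j$ and $z_0=\infty$ if $i>j$, and set
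$$
\mathcal Kg(z)=\int_{z_0}^z\exp\Big(\int_y^z\gamma\Big)g(y)\,dy .
$$
If $i=j$, or if both indices are slow, then $\gamma\in\{0,\pm2\alpha\}$ and the exponential is at most $1$. So $u=\mathcal Kg$ is bounded, and the equation bounds its derivatives because $H\lesssim\beta$.

In the other cases $\gamma^{\pm1}=\cO(|\mu|^{\pm1})$. By \eqref{fast} and Lemma \ref{lem-coef}(ii), the exponential has modulus at most $C(1+I)^{3/2}e^{-I}$, where $I=I(y,z)$. We integrate by parts $N$ times: for $0\le n<N$, set
$$
g_0=g,\quad g_{n+1}=(g_n/\gamma)',\qquad u_N=\mathcal Kg_N,\quad u_n=u_{n+1}-g_n/\gamma .
$$
By descending induction, $u_n'=\gamma u_{n+1}=\gamma u_n+g_n$. With $s=\beta/|\mu|\le1$ we have $g_n=\cO_{N-n}(s^nH)$. Since $s(y)\lesssim(1+I)s(z)$ and $\int H\lesssim1$, we get $|u_N|\lesssim s^N$. If $u_{n+1}=\cO_{N-n-1}(s^{n+1})$, then $|u_n|\lesssim s^{n+1}$ and $u_n'=\gamma u_{n+1}=\cO_{N-n-1}(\beta s^n)$, so $u_n=\cO_{N-n}(s^n)$. We take $u=u_0$.
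\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-conj}]
For any matrix $P$ and small $h$, the first bound in \eqref{P} implies the second, because $P^{-1}=T^{-1}-T^{-1}(P-T)P^{-1}$.

Let $Q$ vanish on the diagonal blocks, and let $Q_{ij}=B_{ij}/(\Lambda_{jj}-\Lambda_{ii})$ elsewhere, so that $Q\Lambda-\Lambda Q=B_1$. The quotients $\mu/(\Lambda_{jj}-\Lambda_{ii})$ equal $\pm1/2$ or $\pm1/(1\pm t)$. In the slow rows of $B_1$, the coefficient $q/\alpha$ comes with a factor $t=\cO(\alpha/\beta)$. Hence, by \eqref{B},
\begin{gather*}
B_0=rF_0(t)+\cO(e^{-\eta_0z}),\qquad B_1=rF_1(t)+J\,\cO(e^{-\eta_0z}),\\
\mu Q=rF_2(t)+J\,\cO(e^{-\eta_0z}).
\end{gather*}
Here the $F_n$ are fixed rational matrices with no pole in $|t|<1$, and both terms of $B_0$ are block diagonal. We also have $1/\mu=\cO(h/\beta)$ and $r\,\Id=J\,\cO(\beta)$, while $r^2\Id$ and $r'\Id$ are $J\,\cO(\beta H)$ by Lemma \ref{lem-coef}(i). Multiplying out, and using \eqref{deriv} for $Q'$, we find
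$$
Q=J\,\cO(h),\qquad B_0Q,\ B_1Q,\ QB_0,\ Q'=J\,\cO(hH).
$$
Therefore $P_0=(\Id+Q)T$ satisfies \eqref{P}, and by \eqref{T},
$$
(\Lambda+B)P_0-P_0\Gamma-P_0'=(BQ-QB_0-Q')T=:P_0R,\qquad R=J\,\cO(hH).
$$
The matrix $P=P_0(\Id+X)$ solves the required equation provided that
\begin{equation}\label{X}
X'=\Gamma X-X\Gamma+R(\Id+X).
\end{equation}
Let $\mathcal L$ act on the entry $(i,j)$ of a matrix by $\mathcal L_{ij}$. It suffices to solve $X=\mathcal L(R+RX)$. By Lemma \ref{lem-scalar}, the map $X\mapsto\mathcal L(RX)$ has norm at most $Ch$ for the norm $\max_{n\le N}\beta^{-n}\|\partial_z^nX\|_\infty$. For small $h$, a Neumann series gives a solution $X=\cO_N(h)$. As $\mathcal L$ commutes with left multiplication by $J$, in fact $X=J\,\cO_N(h)$, and \eqref{P} follows.
\end{proof}


\section{Green function}

By Proposition \ref{prop-conj}, the columns of $P\diag(e_1,\dots,e_4)$ form a basis of solutions of \eqref{system} with $f=0$. Let $\phi_1,\dots,\phi_4$ be the corresponding solutions of $\OS(\phi)=0$. The coordinates of the source vector $v/(2p)$ in this basis are
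$$
c_j=\frac{(P^{-1}v)_j}{2p\,e_j}.
$$


\subsection{Bounds on the modes}

\begin{lem}\label{lem-modes}
For $0\le n\le N$,
\begin{align*}
|\partial_z^n\phi_j|&\lesssim\frac{a_n}\alpha|e_j|,&|\partial_z^nc_j|&\lesssim\frac{a_n}{d\,|e_j|}&&(j\text{ slow}),\\
|\partial_z^n\phi_j|&\lesssim|\mu|^{n-1}|e_j|,&|\partial_z^nc_j|&\lesssim\frac{|\mu|^n}{d\,|e_j|}&&(j\text{ fast}).
\end{align*}
Moreover, $|\Delta_\alpha\phi_j|\lesssim|e_j|$ for slow $j$.
\end{lem}

\begin{proof}
By \eqref{phiY} and \eqref{P},
$$
\phi_j=e_j\,\cO_N(1/\alpha),\qquad \phi_j'=e_j\,\cO_N(1),\qquad c_j=e_j^{-1}\cO_N(1/d).
$$
Each derivative of these expressions costs $\beta$ if $j$ is slow, and $|\mu|$ if $j$ is fast. Three claims remain.

\emph{Fast $\phi_j$ with $n=0$.} Since $T_{2j}=T_{3j}=0$, \eqref{phiY} and \eqref{P} give $g:=\phi_j/e_j=\cO_N(h/\beta)$. Hence $\gamma_jg=\phi_j'/e_j-g'$ is bounded, and $|g|\lesssim1/|\mu|$.

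\emph{Slow $c_j$ with $n\ge1$.} The slow part of $P^{-1}v$ is $T_s^{-1}(1,1)^\top+\cO_N(\alpha/\beta)$. Its derivative is $\cO_{N-1}(\alpha)$, because $(T_s^{-1})'=\Lambda_sT_s^{-1}-T_s^{-1}(\Lambda_s+S)$ and $S(1,1)^\top=0$. The logarithmic derivative of $pe_j$ is $r\pm\alpha=\cO(\alpha)$. So $c_j'=e_j^{-1}\cO_{N-1}(\alpha/d)$.

\emph{Slow $\Delta_\alpha\phi_j$.} The function $\omega=\Delta_\alpha\phi_j=e_j\cO_{N-1}(\beta)$ satisfies $\omega=q\phi_j+\nu p^{-1}\Delta_\alpha\omega$. Here $q\phi_j=e_j\cO_N(1)$, and $\nu p^{-1}\Delta_\alpha$ maps $e_j\cO_n(1)$ to $e_j\cO_{n-2}(h^2)$. Applying the identity $\kappa$ times and using \eqref{kappa}, we get $|\omega|\lesssim(1+\beta h^{2\kappa})|e_j|\lesssim|e_j|$.
\end{proof}


\subsection{Boundary condition}

The vectors $V_j=(\alpha\phi_j(0),\phi_j'(0))$ are bounded. By \eqref{phiY}, \eqref{P} and Lemma \ref{lem-modes},
$$
V_2=\big(E+O(h),\,O(1)\big),\qquad V_1,\,V_4=\big(O(\alpha/|\mu(0)|),\,1+O(h)\big).
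$$
So $\det(V_2,V_1)=E+O(h)$ has modulus at least $\sigma_0/2$ for small $h$. By Cramer's rule,
$$
V_i=b_{i1}V_1+b_{i2}V_2\quad(i=3,4),\qquad |b_{ij}|\lesssim1,\qquad |b_{42}|\lesssim\frac\alpha{|\mu(0)|}.
$$
The Green function is then
\begin{equation}\label{G}
G(x,z)=\sum_{\substack{i=3,4\\ j=1,2}}b_{ij}c_i(x)\phi_j(z)+
\begin{cases}
\phantom{-}c_1(x)\phi_1(z)+c_2(x)\phi_2(z),&z>x,\\
-c_3(x)\phi_3(z)-c_4(x)\phi_4(z),&z<x.
\end{cases}
\end{equation}
Indeed, this function satisfies \eqref{BC} and solves the homogeneous equation for $z\ne x$. Its vector $Y$ jumps by $v/(2p(x))$ at $z=x$. This means that $G$, $\partial_zG$ and $\partial_z^2G$ are continuous and that $-\nu\partial_z^3G$ jumps by $1$.

For uniqueness, let $\phi=\sum k_j\phi_j$ satisfy \eqref{BC}. The equation has bounded coefficients, so the derivatives of $\phi$ also tend to $0$, and $k_je_j=(P^{-1}Y)_j\to0$. Thus $k_3=k_4=0$. Then $k_1=k_2=0$, because $V_1$ and $V_2$ are independent.


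\subsection{Pointwise bounds}\label{sec-bounds}

We need to move the points at which $\mu$ is evaluated. Let $\Pi$ and $\widetilde\Pi$ be products of fixed real powers of values of $|\mu|$, taken between $x$ and $z$, with the same total degree $n$. Then
\begin{equation}\label{move}
\Pi\,e^{-|\rho(x)-\rho(z)|}\lesssim\widetilde\Pi\,e^{-|\rho(x)-\rho(z)|}+\beta^{-1}\alpha^ne^{-\alpha|x-z|}.
\end{equation}
To see this, use Lemma \ref{lem-coef}(ii) with $I=I(x,z)$. If $\alpha I\le m$, then $M\lesssim m$ and $\Pi\lesssim\widetilde\Pi$. Otherwise $\alpha\le|\mu|\lesssim\alpha I$ on the interval, and $I\gtrsim1/h$, so that $\beta\lesssim I^\kappa$ by \eqref{kappa}. Then $\beta\Pi\lesssim\alpha^nI^C\lesssim\alpha^ne^I$, which proves \eqref{move}.

We now apply $\partial_x^k\partial_z^\ell$ to the eight products in \eqref{G}. By Lemma \ref{lem-modes} and \eqref{fast}, the results are bounded by $C/d$ times the following quantities:
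$$
\begin{array}{ll}
\text{both indices slow:}&a_ka_\ell\,\alpha^{-1}e^{-\alpha|x-z|},\\[4pt]
\text{both indices fast:}&|\mu(x)|^{k+3/2}|\mu(z)|^{\ell-5/2}e^{-|\rho(x)-\rho(z)|},\\[4pt]
b_{31}c_3\phi_1:&a_ke^{-\alpha x}\,|\mu(0)|^{3/2}|\mu(z)|^{\ell-5/2}e^{-\rho(z)},\\[4pt]
b_{42}c_4\phi_2:&a_\ell e^{-\alpha z}\,|\mu(0)|^{-5/2}|\mu(x)|^{k+3/2}e^{-\rho(x)}.
\end{array}
$$
The first line is the slow term of \eqref{estkl}. By \eqref{move} and $\alpha^n\le a_n$, the second is bounded by the sum of the slow and fast terms. By \eqref{move} on $[0,z]$, the third is at most a constant times
$$
a_k|\mu(0)|^{\ell-1}e^{-\alpha x-\rho(z)}+a_k\beta^{-1}\alpha^{\ell-1}e^{-\alpha(x+z)} .
$$
The second summand is bounded by the slow term. So is the first if $\ell\le1$, since $|\mu(0)|\ge\alpha$ and $\rho(z)\ge\alpha z$. If $\ell\ge2$, the first summand is $W_{k,\ell}(x,z)$. The fourth line is treated in the same way on $[0,x]$. This proves \eqref{estkl}, and \eqref{est0} is the case $k=\ell=0$.

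Next we apply $\Delta_\alpha$. A product with slow $\phi_j$ is then at most $\alpha$ times its bound for $k=\ell=0$, hence at most $Cd^{-1}e^{-\alpha|x-z|}$. A product with fast $\phi_j$ obeys its bound for $(k,\ell)=(0,2)$, and the slow term that \eqref{move} produces has the coefficient $\alpha/\beta\le1$. This proves \eqref{estD}.

Finally, the threshold $h_0:=h_{2\kappa+1}$ works for every $N$. Only the range $h_N<h\le h_0$ needs comment. There \eqref{kappa} bounds $d$ and $1/\nu$ in terms of $N$, and hence also $\alpha$, $p$ and $\mu$. Differentiating \eqref{X} then shows that the matrix $X$ constructed at order $2\kappa+1$ is $J\,\cO_N(h)$. So the same $P$ satisfies \eqref{P} at order $N$, and the estimates above apply to it. Theorem \ref{main} is proved.\qed


\section{Counterexamples}\label{sec-ex}

This section justifies the three corrections listed in the introduction. It is not used in the proof.

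\subsection{Viscosity}

Let $U=1-e^{-z}$. By \cite[Theorem 1.1]{GGN}, for every small $\nu$ there are $\alpha\in(0,1)$ and $\lambda$ with $\Re\lambda>0$ such that \eqref{OS}--\eqref{BC} with $f=0$ has a nonzero solution. Fix one such triple. Since $U''<0$, Rayleigh's inflection point criterion \cite{DR} gives $E\ne0$. Then \eqref{range} holds with $\zeta=0$, $\epsilon_0=\Re\lambda$ and $\sigma_0=|E|/2$, but the problem is not uniquely solvable. So \eqref{range} alone is not sufficient.

\subsection{Wall terms}

Let $U=0$ and $\alpha=\lambda=1$. Then $d=E=1$ and $\mu=\sqrt{1+1/\nu}$. A direct check of the jump and boundary conditions shows that
$$
G(x,z)=g(x-z)-g(x+z)+\frac{(e^{-x}-e^{-\mu x})(e^{-z}-e^{-\mu z})}{\mu-1},
$$
where $g(y)=e^{-\mu|y|}/(2\mu)-e^{-|y|}/2$. For $\ell\ge2$ we get $|\partial_x^k\partial_z^\ell G(1,0)|\sim e^{-1}\mu^{\ell-1}$ as $\nu\to0$, and $\Delta_\alpha G(1,0)=\partial_z^2G(1,0)$. The slow and fast terms of \eqref{estkl} and \eqref{estD} remain bounded at this point, even with a factor $\theta_0\in(0,1)$ in the exponents. So the wall terms cannot be dropped. The case $k\ge2$ follows from the symmetry of $G$.

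\subsection{Small wave numbers}

Let $U''\not\equiv0$ and $\lambda=1$, and fix $0<z<x$ such that $(zU'')'\ne0$ at $z$. Let $\varphi$ be the Rayleigh solution with $\varphi(0)=0$ and $\varphi'(0)=1$. As $\alpha\to0$, we have $\phi_{\alpha,-}\to1$ and $\varphi\to z$, locally in $C^1$. In particular $E\to1$ and $d\to1$.

Now fix a small $\alpha>0$ and let $\nu\to0$ in \eqref{G}. Then $P\to T$ together with its first $N$ derivatives, $b_{32}\to0$, and the products with a fast index tend to $0$ with their derivatives. Hence
$$
\partial_z^3G(x,z)\longrightarrow-\frac{\phi_{\alpha,-}(x)\,\varphi'''(z)}{E\,p(x)} .
$$
Since $\varphi'''=((\alpha^2+q)\varphi)'=i\alpha(zU'')'+o(\alpha)$, this limit is of exact order $\alpha$. With $\mu_s^3$ in place of $a_0a_3$, the bound \eqref{estkl} would make it $O(\alpha^2)$.


\end{document}
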